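\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb}

\def\jump{\vskip 0.05in}
\def\qed{\vrule height 7pt width 3pt depth 0pt}
\newenvironment{proof}{\noindent{\it Proof.} }{\qed\jump}
\newenvironment{sketch}{\noindent{\it Proof sketch.} }{\qed\jump}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\pin}{p_{\rm in}}
\newcommand{\pout}{p_{\rm out}}
\newcommand{\paren}[1]{\left({#1}\right)}

\begin{document}
\title{A Kraft inequality for hedging and its application to regret at all time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which regret guarantees a hedging algorithm can give simultaneously on all intervals of time. Assign a regret budget to every pair of an interval and an action. If the budgets grow with the interval and no interval has a single favored action, then they can all be met, up to a universal constant factor, if and only if they satisfy an explicit inequality of Kraft type. The algorithm behind this result also has optimal leading terms. With no tuning, its regret on the last $L$ of $t$ iterations to the best $\epsilon$-fraction of the actions is at most $\sqrt{L}\,(\sqrt h+\sqrt{h+2\ln(1/\epsilon)}+O(1))$, where $h=\ln(t/L)$. We prove a lower bound that matches this up to the $O(1)$ term whenever $h+2\ln(1/\epsilon)\le\sqrt L$. We also show that the threshold for keeping the NormalHedge potential of Freund and Hsu bounded is $c=1/2$.
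\end{abstract}

\section{Introduction} \label{sec:intro}

Freund and Hsu~\cite{FH08} introduced NormalHedge with the aim of holding regret to the level that random fluctuations make unavoidable. Their algorithm works at one time scale, set by a discount factor. We ask what that level is when the hedger must perform well at all time scales together.

The setting is the allocation game of~\cite{FS97}, with $N\ge2$ actions. In iteration $t=1,2,\ldots$:
\begin{enumerate}
\item The hedger, knowing the past, picks a probability vector $p^t$ over the actions.
\item Nature reveals a vector of gains $g^t\in[-1,1]^N$.
\item The hedger earns $g_A^t=p^t\cdot g^t$.
\end{enumerate}
The regret to action $i$ on a finite interval $I$ of iterations is
\[
R_I(i)\doteq\sum_{t\in I}(g_i^t-g_A^t).
\]
A {\em table} $B$ assigns a budget $B(I,i)\in(0,\infty]$ to every interval and action. It is {\em achievable} if some hedger guarantees $R_I(i)\le B(I,i)$ for all $I$, all $i$ and all gains. Tables can express a horizon, a memory length, a prior that varies with time, or periods in which a change is expected. A table is {\em monotone} if $B(I,i)\le B(I',i)$ whenever $I\subseteq I'$. It has {\em no favorite} if, for each $I$, the minimum $B_*(I)\doteq\min_iB(I,i)$ is attained by at least two actions.

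A {\em block} is a dyadic interval: the $j$th block of length $\ell\in\{1,2,4,\ldots\}$ is $\{(j-1)\ell+1,\ldots,j\ell\}$. The letters $J,J'$ always denote blocks. Our main result is that a monotone table with no favorite is achievable, up to a universal constant factor, exactly when
\begin{equation} \label{eqn:kraft}
\sum_{J\subseteq I}\ \sum_{i:\,B(J,i)<|J|}\sqrt{|J|}\,\exp\paren{-\frac{B(J,i)^2}{|J|}}\ \le\ B_*(I)
\qquad\text{for every interval } I.
\end{equation}
Within one block this is essentially Kraft's inequality, with $B(J,i)^2/|J|$ as the code length of action $i$. The outer sum says that each promise about a short interval has a cost, and that every longer interval pays for all the promises inside it.

Sufficiency comes from a new algorithm, {\bf MarketHedge}. With one fixed setting, it guarantees the following for all $t$, $L\le t$ and $\epsilon\in\{1/N,2/N,\ldots,1\}$. On the last $L$ of the first $t$ iterations, the $(\epsilon N)$th largest regret is at most
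\begin{equation} \label{eqn:law}
\sqrt L\paren{\sqrt{\ln\frac tL}+\sqrt{\ln\frac tL+2\ln\frac1\epsilon}+O(1)}.
\end{equation}
We prove a lower bound that differs from~\eqref{eqn:law} only in the $O(1)$ term, whenever $\ln(t/L)+2\ln(1/\epsilon)\le\sqrt L$. Thus the optimal strongly adaptive regret is determined up to an additive $O(\sqrt L)$, the order of the regret with two actions on one known interval. The best previous bounds we know of are $O(\sqrt{L\ln(t/\epsilon)})$. At $L=t$, formula~\eqref{eqn:law} gives $\sqrt{2t\ln(1/\epsilon)}+O(\sqrt t)$, which closes the factor of two between the known upper and lower bounds for parameter-free quantile regret.

Section~\ref{sec:market} defines MarketHedge and states the theorems, and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:compare} treats discounted regret and the constant $c$ left open in~\cite{FH08}. Section~\ref{sec:latent} applies the bounds to latent states. The longer proofs are in the appendices.

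\section{MarketHedge} \label{sec:market}

\subsection{Preliminaries}

We write $C$ for an absolute constant whose value may change from line to line. A {\em window} on $I$ is a sequence $w$ with values in $[0,1]$ that vanishes outside $I$ and is unimodal (first non-decreasing, then non-increasing). Its Euclidean norm is $\|w\|$. The level sets of a window are intervals, so a window is a non-negative combination of indicators of subintervals of $I$, with coefficients summing to $\max_tw_t$. For a distribution $q$ over the actions, put
\[
R_w(q)\doteq\sum_tw_t\,(q\cdot g^t-g_A^t).
\]
Let $\widehat J$ be the block $J$ extended by $3|J|$ integers on each side. If $J$ is a longest block in $I$, then $|I|<4|J|$, and so $I\subseteq\widehat J$.

MarketHedge is a chain of {\em stages}, and each stage consists of two {\em funds}.

\paragraph{Funds.} A fund has a scale $s\ge1$, a stake $\gamma\in(0,1]$, and a prior $\pi$ on a finite set of assets whose gains lie in $[-1,1]$. It employs {\em bettors}, each of which has a wealth and a rate $\lambda\ge0$. A bettor's initial wealth is called its capital. Asset $i$ is assigned
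\begin{itemize}
\item one {\em steady} bettor, with capital $\gamma s\pi_i/4$ and constant rate $1/s$;
\item for each $n\in\{1,2,4,\ldots\}$ with $n<4s$, one {\em adaptive} bettor, with capital $\gamma s\pi_i/(8n)$, initial rate $0$ and ceiling $\eta=n/s$.
\end{itemize}
The total capital is at most $\gamma s/2$. At a price $m\in[-1,1]$, a bettor with wealth $f$ demands $f\,\theta(\lambda,m)$ units of its asset, where
\[
\theta(\lambda,m)\doteq\frac{\sinh\lambda}{\cosh\lambda+m\sinh\lambda}.
\]
The total demand $D(m)$ is positive, continuous and strictly decreasing. Given a {\em volume} $v\in[0,1]$, the fund quotes the price $m(v)$ that solves $D(m)=v$, with $m(v)=1$ if $v\le D(1)$ and $m(v)=-1$ if $v\ge D(-1)$. This price is continuous in $v$. The fund's {\em portfolio} $P$ is the distribution over assets proportional to the demands at that price.

Once the gains are known, each bettor on asset $i$ sets $x=g_i-m(v)$ and multiplies its wealth by $e^{\lambda x-\lambda^2/2}$. An adaptive bettor then replaces its rate by
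\begin{equation} \label{eqn:rate}
\lambda+\frac\eta s\,(x-\lambda),
\end{equation}
projected onto $[1/s,\eta]$ if its new wealth exceeds its capital, and onto $[0,\eta]$ otherwise.

\paragraph{Stages.} The algorithm is specified by a stake $\gamma_J\in[0,1]$ and a prior $\pi_J$ for every block. Each block with $\gamma_J>0$ has a stage, with scale $s=\sqrt{|J|}$, which is {\em alive} in the iterations $t\in\widehat J$ with $t>s$. In each such iteration the stage receives a distribution $\pin$ and returns a distribution $\pout$.

Both funds of the stage have scale $s$ and stake $\gamma_J$. The {\em buyer}'s assets are the $N$ actions, with prior $\pi_J$. The {\em seller} has a single asset, whose gain is $-\pin\cdot g$. Let $m(v)$ and $\bar m(v)$ be their prices. The stage uses the smallest $v\in[0,1]$ with $m(v)+\bar m(v)=0$, or $v=1$ if there is none. With $P$ the buyer's portfolio at this volume, it returns
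\[
\pout=(1-v)\,\pin+v\,P.
\]

\paragraph{The chain.} In each iteration the uniform distribution is passed through the live stages in order of decreasing block length, with ties ordered by position. The final output is $p^t$. A live stage has $|J|<t^2$, and at most seven stages of each length are alive. An iteration therefore involves $O(N\ln^2(2t))$ bettors and a one-dimensional monotone search in each stage, which we take to be exact.

\subsection{An intuitive derivation}

Suppose that the gains of action $i$ on a block $J$ are fair coin flips, and that the hedger has promised regret at most $\beta\sqrt{|J|}$ to it. With probability $e^{-\Theta(\beta^2)}$ the action gains $2\beta\sqrt{|J|}$, and the hedger must then earn at least half of this. But the hedger's expected gain is zero. On some other outcome it must therefore lose about $\sqrt{|J|}\,e^{-\Theta(\beta^2)}$. This is one term of~\eqref{eqn:kraft}, and the capital $\gamma_J\sqrt{|J|}$ is the amount that a stage sets aside to pay it.

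The prices are responsible for the leading constants. The analysis of NormalHedge treats $g_i-g_A$ as a quantity whose range has length $4$. A stage splits $g_i-\pin\cdot g$ into $g_i-m$ and $m-\pin\cdot g$, each with a range of length $2$. Only the first part has to be controlled for many actions, so only the first part pays for $\ln(1/\epsilon)$. The two parts give the two square roots in~\eqref{eqn:law}.

Finally, the volume cannot exceed one. A rich fund therefore quotes a price at which it cannot get richer. Its wealth stays $O(s)$, which limits how much the stage can later give back.

\subsection{Regret bounds}

All of our upper bounds are derived from the following one.

\begin{proposition} \label{prop:upper}
Let $J$ be a longest block in the interval $I$, suppose that $\gamma_J>0$, and put $a=\ln(1/\gamma_J)$. For all gains, every window $w$ on $I$ and every distribution $q$, MarketHedge satisfies
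\[
R_w(q)\le\|w\|\paren{\sqrt{2a}+\sqrt{2a+2\KL(q\|\pi_J)}}+C\sqrt{|I|}+\sum_{J'\subseteq I}\gamma_{J'}\sqrt{|J'|}.
\]
\end{proposition}
\begin{sketch}
The update~\eqref{eqn:rate} is gradient ascent on log-wealth, so an adaptive bettor does almost as well as the rate schedule $\lambda_t=\zeta w_t$, for any $\zeta$ up to its ceiling. Since the funds of stage $J$ never become rich, their assets cannot have beaten the quoted prices by much. This gives the first two terms. A later stage whose life lies inside the interval loses at most its capital. Appendix~\ref{app:upper} has the full proof.
\end{sketch}

\begin{theorem} \label{thm:kraft}
There is an absolute constant $C$ such that for every $N\ge2$ and every table $B$:
\begin{enumerate}
\item[(a)] if $B$ is monotone and satisfies~\eqref{eqn:kraft}, then $CB$ is achieved by MarketHedge;
\item[(b)] if $B$ has no favorite and is achieved by any hedger, then $CB$ satisfies~\eqref{eqn:kraft}.
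\end{enumerate}
\end{theorem}
\begin{proof}
Part (b) is proved in Appendix~\ref{app:kraft}. For (a), fix a block $J$, and let $\beta_i=B(J,i)/\sqrt{|J|}$, $\beta_*=\min_i\beta_i$ and $S_J=\{i:B(J,i)<|J|\}$. Set
\[
\gamma_J=\sum_{i\in S_J}e^{-2\beta_i^2},\qquad \pi_J(i)=e^{-2\beta_i^2}/\gamma_J\quad(i\in S_J).
\]
If $S_J$ is not empty, then~\eqref{eqn:kraft} with $I=J$ gives $e^{-\beta_*^2}\le\sum_{i\in S_J}e^{-\beta_i^2}\le\beta_*$. Hence $\beta_*\ge1/2$ and $\gamma_J\le\beta_*e^{-\beta_*^2}\le1$.

Now let $J$ be a longest block in $I$. If $i\notin S_J$, then $R_I(i)\le2|I|\le8B(J,i)$. If $i\in S_J$, then $a+\ln(1/\pi_J(i))=2\beta_i^2$, and Proposition~\ref{prop:upper} together with~\eqref{eqn:kraft} gives
\[
R_I(i)\le\sqrt{|I|}\,(4\beta_i+C)+B_*(I)\le C\,B(J,i)+B(I,i).
\]
In both cases we finish by using $B(J,i)\le B(I,i)$.
\end{proof}

Some restriction on favorites is needed in (b), because a hedger that always plays action $1$ has no regret to it on any interval. If the two smallest budgets of each interval are within a factor $K$, we can raise the smaller to the larger, and (b) holds with constant $CK$.

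The difficulty in (b) is that nested blocks use the same iterations, and yet their costs add. For an example, take $N=2$ and $T=4^d$. Start from $[1,T]$ and repeatedly keep the first and last quarter of every kept block. Let $B(I,i)=K\sqrt{|J|}$, where $K\ge1$ and $J$ is the smallest kept block containing $I$; the budget is infinite if there is no such block. The blocks whose smallest kept superset is $J$ contribute $O(\sqrt{|J|}e^{-K^2})$ to~\eqref{eqn:kraft}, and at least $\sqrt{|J|}e^{-K^2}$ if $|J|>K^2$. Each generation of kept blocks has $\sum\sqrt{|J|}=\sqrt T$, so Theorem~\ref{thm:kraft} shows that the least achievable $K$ is of order $\sqrt{\ln\ln T}$. No family of disjoint blocks detects this growth.

We next make one choice of stakes that serves all time scales.

\begin{theorem} \label{thm:upper}
Give the $j$th block of each length the stake $j^{-1/2}(1+\ln j)^{-2}$, and use the same prior $\pi$ for all blocks. Let $I$ be an interval ending at iteration $t$, and let $h=\ln(t/|I|)$. For all gains, every window $w$ on $I$ and every $q$,
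\[
R_w(q)\le\|w\|\paren{\sqrt h+\sqrt{h+2\KL(q\|\pi)}}+C\sqrt{|I|}.
\]
\end{theorem}
\begin{proof}
The interval $I$ contains at most $M=\lfloor|I|/\ell\rfloor$ blocks of length $\ell$. The stakes decrease with $j$, so these blocks contribute at most
\[
\sqrt\ell\,\sum_{j\le M}j^{-1/2}(1+\ln j)^{-2}\le C\sqrt{|I|}\,(1+\ln M)^{-2}
\]
to the sum in Proposition~\ref{prop:upper}. The total over powers of two $\ell\le|I|$ is at most $C\sqrt{|I|}$. A longest block in $I$ has index $j\le4t/|I|$. Since $\ln(1+y)\le\sqrt y$, we have $\sqrt{2a}\le\sqrt{\ln j}+2\le\sqrt h+4$. It follows that $\sqrt{2a+2\KL}\le\sqrt{h+2\KL}+4$, and $\|w\|\le\sqrt{|I|}$ completes the proof.
\end{proof}

To get~\eqref{eqn:law}, take $\pi$ uniform and let $q$ be uniform on the best $\epsilon N$ actions. The next theorem gives the matching lower bound.

\begin{theorem} \label{thm:lower}
Let $q_0$ be uniform on a fixed set of $\lfloor N/2\rfloor$ actions, and suppose that a hedger's regret to $q_0$ on $[1,T]$ never exceeds $\Lambda>0$. Let $w$ be a window on $[1,L]$, where $L\le T$, and let $1\le r\le N/2$ be an integer. Put
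\[
k=\ln\frac Nr,\qquad h=2\ln\max\left\{1,\ \frac{\lfloor T/L\rfloor\,\|w\|}{\Lambda}\right\}.
\]
If $h+2k\le\|w\|$, then for some gains and some translate $w'$ of $w$ inside $[1,T]$, at least $r$ actions $i$ have
\[
R_{w'}(i)\ge\|w\|\paren{\sqrt h+\sqrt{h+2k}-C}.
\]
\end{theorem}
\begin{sketch}
Among $\lfloor T/L\rfloor$ consecutive periods there is one in which the hedger cannot afford to fall far behind $q_0$. In that period it is also unlikely to get ahead of $q_0$. Nature gives the support of $q_0$ a common random gain $-y_t$, and gives the other actions noisy copies of $y_t$. Optimizing the noise level produces the formula. Appendix~\ref{app:lower} has the full proof.
\end{sketch}

For $w\equiv1$ on $[1,L]$ and $\Lambda=K\sqrt T$ with $K\ge1$, this $h$ lies between $\ln(T/L)-2\ln(2K)$ and $\ln(T/L)$. So, in the stated range, a hedger with regret $O(\sqrt T)$ to even one fixed half of the actions cannot improve on~\eqref{eqn:law} by more than $O(\sqrt L)$.

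\section{Related work} \label{sec:related}

\subsection{Relation to parameter-free hedging algorithms}

We quote all bounds for gains in $[-1,1]$. Chaudhuri, Freund and Hsu~\cite{CFH09} developed NormalHedge into an algorithm that competes with every quantile $\epsilon$ at once. The leading term for this problem was reduced to $4\sqrt{t\ln(1/\epsilon)}$ by Chernov and Vovk~\cite{CV10}, and to $2\sqrt{2t\ln(1/\epsilon)}$ by Harvey, Liaw and Portella~\cite{HLP24}. The lower bound of Negrea et al.~\cite{NBCOR21} has leading term $\sqrt{2t\ln(1/\epsilon)}$. Freund~\cite{F21} meets the same factor of two in his potential game, and removes it by restricting Nature's moves. Theorem~\ref{thm:upper} attains the smaller leading term in the unrestricted game.

For regret to the single best action, a recent algorithm of Cai et al.\ (as described in~\cite{CD26}) guarantees $\sqrt{2t\ln N}+O(\sqrt{t\ln\ln N})$ at all times. Theorem~\ref{thm:upper} reduces the error term to $O(\sqrt t)$, and it holds for all $q$ and extends to all intervals.

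Several of our components are borrowed. Learning by betting is the approach of Orabona and P\'al~\cite{OP16}, and Cutkosky and Orabona~\cite{CO18} learn the size of a bet by online optimization. Our analysis of~\eqref{eqn:rate} adapts Zinkevich's tracking argument~\cite{Z03}. Choosing a price at which the bettors cannot profit is the method of defensive forecasting, as used in~\cite{CV10}.

\subsection{Relation to adaptive regret and regret trade-offs}

Regret on intervals grew out of work on switching experts~\cite{HW98}. It was studied by Hazan and Seshadhri~\cite{HS09} and, with bounds that scale with the length of the interval, by Daniely, Gonen and Shalev-Shwartz~\cite{DGS15}. The standard guarantee is $O(\sqrt{|I|(\KL+\ln t)})$~\cite{LS15,JOWW17}. Yang, Yang and Zhang~\cite{YYZ26} write discounted regret as an average of interval regrets, and obtain $O(\sqrt{\ln(T)/\alpha})$ for convex losses and all discount factors $\alpha$.

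The closest predecessor is the work of Kapralov and Panigrahy~\cite{KP11}, which builds on Even-Dar et al.~\cite{EKMW08}. They show that, on a single interval of length $T$, regret of order $\sqrt{T\ln(1/Z)}$ costs a loss of order $Z\sqrt T$ against a baseline. They also chain predictors at different time scales. We use both ideas. Repeating their lower bound on disjoint intervals already gives the order $\sqrt{L\ln(T/L)}$. It gives neither the exact form of~\eqref{eqn:law} nor the sum over nested blocks in~\eqref{eqn:kraft}.

Achievable trade-offs have been characterized for two actions and regret counted from the first iteration~\cite{K13,AP13}. General conditions for a single horizon are given in~\cite{FRS15}. For the logarithmic (mix) loss, Adamskiy et al.~\cite{AKCV16} determined the optimal interval regret. We know of no earlier characterization of interval regret for the hedging game.

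\section{Comparison of MarketHedge and NormalHedge} \label{sec:compare}

\subsection{Discounted regret bounds for MarketHedge}

For $\alpha\in(0,1)$, the discounted regret of~\cite{FH08} and its natural scale are
\[
R^{\alpha,t}(q)\doteq\sum_{u\le t}(1-\alpha)^{t-u}(q\cdot g^u-g_A^u),\qquad
\sigma^2\doteq\sum_{j\ge0}(1-\alpha)^{2j}=\frac1{\alpha(2-\alpha)}.
\]

\begin{corollary} \label{cor:discount}
Write $k=\KL(q\|\pi)$ and $h=\ln(1+\alpha t)$.
\begin{enumerate}
\item[(a)] The algorithm of Theorem~\ref{thm:upper} satisfies, for all $\alpha$, $t$ and $q$,
\[
R^{\alpha,t}(q)\le\sigma\paren{\sqrt h+\sqrt{h+2k}+C\sqrt{\ln(3+h+k)}}.
\]
\item[(b)] For a given $\alpha$, let $\gamma_J=1$ if $|J|\ge1/(4\alpha)$ and $\gamma_J=0$ otherwise, and let $\pi_J=\pi$. Then for all $t$ and $q$,
\[
R^{\alpha,t}(q)\le\sigma\paren{\sqrt{2k}+C\ln(3+k)}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Let $Q=3+h+k$ in (a) and $Q=3+k$ in (b), and let $L=\lceil(\ln Q)/\alpha\rceil$. Going backwards from $t$, cut $[1,t]$ into pieces of length $L$; the piece containing iteration $1$ may be shorter. On piece number $j=0,1,\ldots$ the discount weights equal $(1-\alpha)^{jL}$ times a window of norm at most $\sigma$. These factors sum to at most $\sum_jQ^{-j}\le1+2/Q$.

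For (a), apply Theorem~\ref{thm:upper} to each piece. The logarithm in that theorem is at most $h$ for a full piece, and is zero for the piece containing iteration $1$. Also $\sqrt L\le C\sigma\sqrt{\ln Q}$. For (b), apply Proposition~\ref{prop:upper}, regarding the weights of the short piece as a window on $[1,L]$. Here $a=0$, and the sum over blocks is at most $7L\sqrt\alpha\le C\sigma\ln Q$. In both cases the factor $1+2/Q$ is absorbed by the last term.
\end{proof}

NormalHedge guarantees regret $\sqrt{8\ln(2.32N)/\alpha}$, provided $\alpha$ is small compared with $1/\ln N$. Part (b) has no such proviso, and its leading term is that of Hedge tuned in hindsight for $q$.

Part (a) does not use $\alpha$ at all, and the term $h$ is the price of this. Indeed, for small $\alpha$ we can apply Theorem~\ref{thm:lower} to the last $\lceil\alpha^{-1}\ln\alpha^{-1}\rceil$ discount weights, since earlier iterations change the regret by at most $2$. With $\Lambda=\Theta(\sqrt T)$, and within the range of that theorem, this gives a lower bound of the same form with $h=\max\{0,\ln(\alpha T)-2\ln\ln(1/\alpha)-O(1)\}$.

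\subsection{The constant in the potential}

Let $\Phi_c(x)=\exp(\max\{x,0\}^2/2c)$. Freund and Hsu prove that NormalHedge keeps the average potential $\frac1N\sum_i\Phi_c(\sqrt\alpha\,R^{\alpha,t}(i))$ bounded for $c=4$, and they indicate that $c=2$ works as $\alpha\to0$. They argue informally that random gains force $c>1$, and they ask for the right value. That argument uses the variance $1/\alpha$, whereas the variance of a discounted random walk is $\sigma^2\approx1/(2\alpha)$. Over all hedging algorithms, the threshold is as follows.

\begin{corollary} \label{cor:c}
If $c>1/2$ and $\alpha\le1-1/(2c)$, then the algorithm of Corollary~\ref{cor:discount}(b), with a uniform prior, keeps the average potential below a constant that depends only on $c$. If $c\le1/2$, no choice of hedgers keeps it bounded uniformly in $N$, $t$ and small $\alpha$.
\end{corollary}
\begin{proof}
In the first case $c/(\alpha\sigma^2)=c(2-\alpha)\ge c+1/2>1$. Corollary~\ref{cor:discount}(b) bounds the $r$th largest regret, with $k=\ln(N/r)$. Its potential is therefore at most $C_c(N/r)^{\delta}$, where $C_c$ and $\delta\in(0,1)$ depend only on $c$. The average over $r$ is at most $C_c/(1-\delta)$.

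In the second case $\Phi_c(\sqrt\alpha R)\ge\Phi_1(R/\sigma)$. Let the gains be independent fair signs, let $t=\lceil\alpha^{-2}\rceil$, and let $G_i$ and $G_A$ be the discounted gains of action $i$ and of the hedger. Fix $\delta>0$. As $G_A$ has mean zero and variance at most $\sigma^2$, Cantelli's inequality gives $\Pr(G_A\le\delta\sigma)\ge\delta^2/(1+\delta^2)$ for every $N$. For large $N$, the law of large numbers yields an outcome in this event whose average potential is at least $\frac12\E\,\Phi_1(G_1/\sigma-\delta)$. By the central limit theorem and Fatou's lemma, the lower limit of this quantity as $\alpha\to0$ is at least $e^{-\delta^2/2}/(2\delta\sqrt{2\pi})$. This is unbounded as $\delta\to0$.
\end{proof}

\section{Tracking latent states} \label{sec:latent}

Freund and Hsu suggest using regret in place of Bayesian averaging when predicting with a hidden Markov model under the $L_1$ loss. Let action $i$ be the prediction made in hidden state $i$. Let its gain be $2\phi-1$, where $\phi$ is the probability it assigned to the observed symbol. The excess $L_1$ loss of the hedger's mixture is then half of its regret. Let $\mu$ be any law on sequences of states, such as a Markov chain, and let $\mu(\omega_I)$ be the probability of agreeing with the sequence $\omega$ on $I$.

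\begin{corollary} \label{cor:latent}
For every $\mu$ there is a hedger such that, for all gains, all state sequences $\omega$ and all intervals $I$,
\[
\sum_{u\in I}(g^u_{\omega_u}-g_A^u)\le\sqrt{|I|}\paren{\sqrt h+\sqrt{h+2\ln\frac1{\mu(\omega_I)}}+C},
\qquad h=\ln\frac{\max I}{|I|}.
\]
\end{corollary}
\begin{proof}
Let the buyer's assets in each stage be the state sequences over the life of that stage, with the marginal of $\mu$ as prior. A portfolio is played by putting the weight of each sequence on its current state. The proofs of Proposition~\ref{prop:upper} and Theorem~\ref{thm:upper} use the assets only through their gains, so they still apply. Take $q$ to be the prior conditioned on agreeing with $\omega$ in the iterations of $I$ in which the stage is alive. Its divergence from the prior is at most $\ln(1/\mu(\omega_I))$.
\end{proof}

The data need not come from the model, and the bound does not depend on how badly the model fitted before $I$. This construction enumerates state sequences, and we make no claim about its running time.

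\section{Open problems}

Theorem~\ref{thm:kraft} does not characterize tables in which one action has a much smaller budget than all the others. It also loses a constant factor, and we do not know the exact leading terms for a general table. Corollary~\ref{cor:c} concerns the best hedger, and leaves open the smallest $c$ that works with the weights of NormalHedge itself. Finally, we measure time by counting iterations. It would be interesting to find the analogue of~\eqref{eqn:kraft} when time is measured by accumulated variance, as in~\cite{FHPQW26}.

\begin{thebibliography}{NBCOR21}
\small
\bibitem[AKCV16]{AKCV16} D.~Adamskiy, W.~Koolen, A.~Chernov and V.~Vovk. A closer look at adaptive regret. {\em JMLR}, 17, 2016.
\bibitem[AP13]{AP13} A.~Andoni and R.~Panigrahy. A differential equations approach to optimizing regret trade-offs. arXiv:1305.1359, 2013.
\bibitem[CD26]{CD26} J.~Calder and N.~Drenska. On prediction from expert advice with more than five experts. arXiv:2610.05186, 2026. The work of Cai et al.\ is their reference~8.
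\bibitem[CFH09]{CFH09} K.~Chaudhuri, Y.~Freund and D.~Hsu. A parameter-free hedging algorithm. {\em NIPS}, 2009.
\bibitem[CO18]{CO18} A.~Cutkosky and F.~Orabona. Black-box reductions for parameter-free online learning in Banach spaces. {\em COLT}, 2018.
\bibitem[CV10]{CV10} A.~Chernov and V.~Vovk. Prediction with advice of unknown number of experts. {\em UAI}, 2010.
\bibitem[DGS15]{DGS15} A.~Daniely, A.~Gonen and S.~Shalev-Shwartz. Strongly adaptive online learning. {\em ICML}, 2015.
\bibitem[EKMW08]{EKMW08} E.~Even-Dar, M.~Kearns, Y.~Mansour and J.~Wortman. Regret to the best vs.\ regret to the average. {\em Machine Learning}, 72, 2008.
\bibitem[F21]{F21} Y.~Freund. Optimal online learning using potential functions. arXiv:2106.10717, 2021.
\bibitem[FH08]{FH08} Y.~Freund and D.~Hsu. A new Hedging algorithm and its application to inferring latent random variables. arXiv:0806.4802, 2008.
\bibitem[FHPQW26]{FHPQW26} Y.~Freund, N.~Harvey, V.~Portella, Y.~Qi and Y.-X.~Wang. A second order regret bound for NormalHedge. arXiv:2602.08151, 2026.
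\bibitem[FRS15]{FRS15} D.~Foster, A.~Rakhlin and K.~Sridharan. Adaptive online learning. {\em NIPS}, 2015.
\bibitem[FS97]{FS97} Y.~Freund and R.~Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. {\em JCSS}, 55, 1997.
\bibitem[HLP24]{HLP24} N.~Harvey, C.~Liaw and V.~Portella. Continuous prediction with experts' advice. {\em JMLR}, 25, 2024.
\bibitem[HS09]{HS09} E.~Hazan and C.~Seshadhri. Efficient learning algorithms for changing environments. {\em ICML}, 2009.
\bibitem[HW98]{HW98} M.~Herbster and M.~Warmuth. Tracking the best expert. {\em Machine Learning}, 32, 1998.
\bibitem[JOWW17]{JOWW17} K.-S.~Jun, F.~Orabona, S.~Wright and R.~Willett. Improved strongly adaptive online learning using coin betting. {\em AISTATS}, 2017.
\bibitem[K13]{K13} W.~Koolen. The Pareto regret frontier. {\em NIPS}, 2013.
\bibitem[KP11]{KP11} M.~Kapralov and R.~Panigrahy. Prediction strategies without loss. {\em NIPS}, 2011. arXiv:1008.3672.
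\bibitem[LS15]{LS15} H.~Luo and R.~Schapire. Achieving all with no parameters: AdaNormalHedge. {\em COLT}, 2015.
\bibitem[NBCOR21]{NBCOR21} J.~Negrea, B.~Bilodeau, N.~Campolongo, F.~Orabona and D.~Roy. Minimax optimal quantile and semi-adversarial regret via root-logarithmic regularizers. {\em NeurIPS}, 2021.
\bibitem[OP16]{OP16} F.~Orabona and D.~P\'al. Coin betting and parameter-free online learning. {\em NIPS}, 2016.
\bibitem[YYZ26]{YYZ26} S.~Yang, W.~Yang and L.~Zhang. Strongly adaptive online learning achieves uniform discounted regret. arXiv:2610.39292, 2026.
\bibitem[Z03]{Z03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. {\em ICML}, 2003.
\end{thebibliography}

\appendix

\section{Proof of the regret bound for MarketHedge} \label{app:upper}

We first study one fund of scale $s$. It runs for at most $7s^2$ iterations, with arbitrary volumes $v_t\in[0,1]$, and we write $m_t$ and $P^t$ for its prices and portfolios. In the two claims below, all intervals and windows lie within its life.

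\begin{claim} \label{cl:bettor}
Consider an adaptive bettor with ceiling $\eta=n/s$. Let $\xi_t$ be the logarithm of the ratio of its wealth after iteration $t$ to its capital. If $u_{t_0},\ldots,u_{t_1}\in[1/s,\eta]$ is unimodal, then
\[
\sum_{t=t_0}^{t_1}\paren{u_tx_t-u_t^2/2}\le\xi_{t_1}+260\,n.
\]
\end{claim}
\begin{proof}
Let $\rho=\eta/s$ and $d_t=x_t-\lambda_t$. Since $\eta<4$, we have $|d_t|\le6$. Consider any unimodal sequence $u_{t_0},\ldots,u_{t_1}\in[0,\eta]$ such that, for $t<t_1$, the point $u_t$ lies in the interval onto which the rate is projected after iteration $t$. The projection does not increase the distance to $u_t$, so for $t<t_1$
\[
2\rho\,d_t(u_t-\lambda_t)\le(\lambda_t-u_t)^2-(\lambda_{t+1}-u_t)^2+36\rho^2.
\]
For $t=t_1$ the same holds without the middle term. We have $(\lambda_{t+1}-u_{t+1})^2-(\lambda_{t+1}-u_t)^2\le2\eta|u_{t+1}-u_t|$, and the total variation of $u$ is at most $2\eta$. The right-hand sides therefore sum to at most $\eta^2+4\eta^2+252\eta^2$. The function $\lambda\mapsto\lambda x_t-\lambda^2/2$ is concave, with derivative $d_t$ at $\lambda_t$. Hence
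\begin{equation} \label{eqn:track}
\sum_{t=t_0}^{t_1}\paren{u_tx_t-u_t^2/2}-(\xi_{t_1}-\xi_{t_0-1})\le\frac{257\eta^2}{2\rho}\le130\,n.
\end{equation}

Next, $\xi_t\ge-130n$ for all $t$. Indeed, if $\xi_t<0$, take the longest run of iterations ending at $t$ in which $\xi\le0$. Just before this run $\xi$ is non-negative, and during the run the projection intervals contain $0$. So~\eqref{eqn:track} applies with $u\equiv0$ and gives the bound.

A sequence in $[1/s,\eta]$ lies in every projection interval. The claim now follows from~\eqref{eqn:track} and $\xi_{t_0-1}\ge-130n$.
\end{proof}

\begin{claim} \label{cl:fund}
Let $F_t$ be the total wealth of the fund after iteration $t$. Then:
\begin{enumerate}
\item[(A):] $F_t-F_{t-1}\le v_t\,(P^t\cdot g^t-m_t)$;
\item[(B):] $F_t\le5s$;
\item[(C):] for every window $w$ and distribution $q$, with $A=\ln(1/\gamma)+\KL(q\|\pi)$,
\[
\sum_tw_t\,(q\cdot g^t-m_t)\le\|w\|\sqrt{2A}+Cs.
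\]
\end{enumerate}
\end{claim}
\begin{proof}
(A): For $g,m\in[-1,1]$, convexity gives $e^{\lambda g}\le\cosh\lambda+g\sinh\lambda$, and Hoeffding's lemma gives $\cosh\lambda+m\sinh\lambda\le e^{\lambda m+\lambda^2/2}$. Dividing,
\[
e^{\lambda(g-m)-\lambda^2/2}\le1+\theta(\lambda,m)(g-m).
\]
Summing over bettors, $F_t-F_{t-1}\le D(m_t)(P^t\cdot g^t-m_t)$. If $D(m_t)>v_t$, then $m_t=1$ and the last factor is non-positive. If $D(m_t)<v_t$, then $m_t=-1$ and it is non-negative. In either case we may replace $D(m_t)$ by $v_t$.

(B): If $F_{t-1}<3s$, then (A) gives $F_t\le3s+2\le5s$. If $F_{t-1}\ge3s$, then the bettors whose wealth exceeds their capital hold at least $5s/2$. Each of them has $\lambda\ge1/s$, and hence $\theta(\lambda,1)=(1-e^{-2\lambda})/2\ge2/(5s)$. So $D(1)\ge1$ and $m_t=1$, and (A) gives $F_t\le F_{t-1}$. The bound follows by induction.

(C): We may assume that $w\ne0$ and $A<\infty$. Write $\bar x_t=q\cdot g^t-m_t$. Fix $n$, and let $\xi_{i,t}$ refer to the adaptive bettor on asset $i$ with ceiling $n/s$. By (B), $\sum_i\pi_ie^{\xi_{i,t}}\le40n/\gamma$. Jensen's inequality then gives
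\[
\sum_iq_i\xi_{i,t}\le\KL(q\|\pi)+\ln(40n/\gamma)\le A+4n.
\]
Averaging Claim~\ref{cl:bettor} over $q$, we get $\sum_t(u_t\bar x_t-u_t^2/2)\le A+264n$ for every sequence $u$ allowed there.

Let $\zeta\ge1/s$, and let $H$ be the interval $\{t:\zeta w_t\ge1/s\}$. Take $u_t=\min\{\zeta w_t,2\}$ on $H$, and let $n$ be the least power of two that is at least $s\min\{\zeta,2\}$. Then $n<4s$ and $n\le2s\zeta$. Since $\bar x_t\le2$, the function $u\mapsto u\bar x_t-u^2/2$ is non-increasing for $u\ge2$, so replacing $u_t$ by $\zeta w_t$ does not increase the sum. Dividing by $\zeta$,
\begin{equation} \label{eqn:high}
\sum_{t\in H}w_t\bar x_t\le\frac A\zeta+\frac{\zeta\|w\|^2}2+528s.
\end{equation}
Choose $\zeta=\max\{1/s,\sqrt{2A}/\|w\|\}$. As $\|w\|^2\le7s^2$, the right-hand side is at most $\|w\|\sqrt{2A}+532s$, and also $A\le7\zeta^2s^2/2$.

It remains to bound the sum outside $H$. Apply~\eqref{eqn:high}, with the same $\zeta$, to the indicator of an arbitrary interval $I'$. This gives $\sum_{t\in I'}\bar x_t\le7\zeta s^2+528s\le535\zeta s^2$. The part of $w$ outside $H$ is a sum of two windows of height at most $1/(\zeta s)$. Writing them as combinations of indicators shows that they contribute at most $1070s$.
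\end{proof}

\noindent{\it Proof of Proposition~\ref{prop:upper}.}
Consider any stage, with scale $s$ and stake $\gamma$, and let $W_t$ be the combined wealth of its two funds. Then $0\le W_t\le10s$, and the initial value is at most $\gamma s$. Let $z_t=m_t+\bar m_t$. Since $m(0)+\bar m(0)=2$ and the prices are continuous, the choice of volume ensures that $z_t\ge0$ and $v_tz_t=z_t$. Adding (A) for the two funds gives
\[
W_t-W_{t-1}\le v_t(P^t-\pin^t)\cdot g^t-v_tz_t=(\pout^t-\pin^t)\cdot g^t-z_t.
\]
Consequently
\begin{align}
(\pin^t-\pout^t)\cdot g^t&\le W_{t-1}-W_t, \label{eqn:pass}\\
(q-\pout^t)\cdot g^t&\le(q\cdot g^t-m_t)+(-\pin^t\cdot g^t-\bar m_t)+W_{t-1}-W_t. \label{eqn:own}
\end{align}

Now take the stage of $J$, with $s=\sqrt{|J|}$. Iterations $t\le s$ contribute at most $2s$ to $R_w(q)$. After removing them, we may assume that $w$ is supported in the life of this stage. Multiply~\eqref{eqn:own} by $w_t$ and sum over $t$. Fact (C) bounds the first term using the buyer, and the second using the seller, for which the divergence is zero. The last term telescopes to at most $10s$ on any interval, so its weighted sum is at most $10s$ too. Thus
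\[
\sum_tw_t(q-\pout^t)\cdot g^t\le\|w\|\paren{\sqrt{2a+2\KL(q\|\pi_J)}+\sqrt{2a}}+Cs.
\]

The rest of $R_w(q)$ is the weighted sum of the left-hand side of~\eqref{eqn:pass} over the stages $J'$ that follow $J$ in the chain. They all have $|J'|\le|J|$. It suffices to bound this sum when $w$ is the indicator of an interval $I'\subseteq I$. If $\widehat{J'}\subseteq I'$, then $J'\subseteq I$, and the stage contributes at most its initial wealth, which is at most $\gamma_{J'}\sqrt{|J'|}$. Any other stage that is alive during $I'$ has an endpoint of $I'$ in $\widehat{J'}$. There are at most $14$ such stages of each length, and each contributes at most $10\sqrt{|J'|}$. Their total is a geometric sum bounded by $Cs$. \qed

\section{Proof that the Kraft inequality is necessary} \label{app:kraft}

Fix a hedger that achieves a table $B$ with no favorite. We prove Theorem~\ref{thm:kraft}(b) with $C=105$; any larger constant then works as well. Write $X_i(I)=\sum_{t\in I}g_i^t$ and $X_A(I)=\sum_{t\in I}g_A^t$, and let $S_n$ denote a sum of $n$ independent fair signs.

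First, give opposite random signs on $I$ to two actions that attain $B_*(I)$, and zero to the other actions. The hedger's expected gain is zero, and the better of the two actions gains $|S_{|I|}|$. Since $\E S_n^4\le3n^2$, H\"older's inequality gives $\E|S_n|\ge\sqrt{n/3}$. Hence
\begin{equation} \label{eqn:floor}
B_*(I)\ge\sqrt{|I|}/2.
\end{equation}

\paragraph{Thinned random walks.} Nature will use random signs, but will give less weight to outcomes on which some promise forces the hedger to profit. Given any numbers $\kappa_{J,i}\in[0,1/2]$, put
\[
\chi_{J,i}=1-\kappa_{J,i}\,\mathbf 1\{X_i(J)\ge2B(J,i)\}.
\]
Let $\nu_{I,i}$ be the law of $(g_i^t)_{t\in I}\in\{-1,1\}^I$ whose probabilities are proportional to $\prod_{J\subseteq I}\chi_{J,i}$. It is the product of the laws $\nu_{J,i}$ over the maximal blocks $J$ of $I$. Let $\mu_{J,i}$ be defined like $\nu_{J,i}$, but without the factor for $J$ itself. This is the product of the laws $\nu$ of the two halves of $J$, or a fair sign if $|J|=1$. Define
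\[
\varepsilon_{J,i}=\kappa_{J,i}\ \mu_{J,i}\big(X_i(J)\ge2B(J,i)\big).
\]

\begin{claim} \label{cl:thin}
For every choice of the numbers $\kappa$, every interval $I$ and every action $j$,
\[
\text{\rm(A):}\quad\sum_{J\subseteq I}\sqrt{|J|}\sum_i\varepsilon_{J,i}\le4B_*(I),
\qquad\qquad
\text{\rm(B):}\quad\E_{\nu_{I,j}}X_j(I)\ge-2B_*(I).
\]
\end{claim}
\begin{proof}
Fix a set $\mathcal A$ of actions. Let $\nu_I$ and $\mu_J$ be the laws under which the actions $i\in\mathcal A$ follow $\nu_{I,i}$ and $\mu_{J,i}$ independently, while the other actions have gain zero. Let $Z(I)=\sum_{t\in I}c^t\cdot g^t$, where the vector $c^t$ depends only on earlier gains. Suppose there are constants $f_J\ge0$ such that $Z(J)\ge f_J$ whenever $X_i(J)\ge2B(J,i)$ for some $i\in\mathcal A$. We show that, after any history preceding $I$,
\begin{equation} \label{eqn:thin}
\E_{\nu_I}Z(I)\le-\sum_{J\subseteq I}f_J\sum_{i\in\mathcal A}\varepsilon_{J,i}.
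\end{equation}

By the product structure it suffices to treat a block $J$, and we use induction on $|J|$. Let $\Sigma\ge0$ be the part of the sum in~\eqref{eqn:thin} that comes from proper sub-blocks of $J$. Applying the induction hypothesis to the first half of $J$, and then conditionally to the second half, gives $\E_{\mu_J}Z(J)\le-\Sigma$. For $|J|=1$ both sides are zero. Put
\[
\chi=\prod_{i\in\mathcal A}\chi_{J,i},\qquad\bar\chi=\E_{\mu_J}\chi=\prod_{i\in\mathcal A}(1-\varepsilon_{J,i}).
\]
Wherever $\chi<1$ we have $Z(J)\ge f_J$. Therefore
\[
\E_{\nu_J}Z(J)=\frac{\E_{\mu_J}Z(J)-\E_{\mu_J}[(1-\chi)Z(J)]}{\bar\chi}
\le-\Sigma-f_J\paren{\frac1{\bar\chi}-1}\le-\Sigma-f_J\sum_{i\in\mathcal A}\varepsilon_{J,i}.
\]
This proves~\eqref{eqn:thin}.

The hedger's guarantee implies that $X_A(J)\ge X_i(J)/2\ge B(J,i)$ whenever $X_i(J)\ge2B(J,i)$. It also implies that $X_A(I)\ge-B_*(I)$ if some action attaining $B_*(I)$ lies outside $\mathcal A$.

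(A): Take $Z=X_A$ and $f_J=\sqrt{|J|}/2$, which is allowed by~\eqref{eqn:floor}. Let $\mathcal A$ consist of all actions but one that attains $B_*(I)$. Then $\sum_J\sqrt{|J|}\sum_{i\in\mathcal A}\varepsilon_{J,i}\le2B_*(I)$. There are two choices of the omitted action, and adding the two inequalities gives (A).

(B): Take $\mathcal A=\{j\}$, $Z=X_A-X_j/2$ and $f_J=0$. Then $\E X_j(I)\ge2\,\E X_A(I)\ge-2B_*(I)$.
\end{proof}

From now on we use
\[
\kappa_{J,i}=\tfrac12\Pr\big(S_{|J|}\ge2B(J,i)\big).
\]
For blocks of length $\ell$, these are the numbers $\varepsilon_{J,i}$ that result from thinning by $1/2$ on the blocks of that length and not at all on other blocks. Claim~\ref{cl:thin}(A) therefore gives
\begin{equation} \label{eqn:level}
\sum_{J\subseteq I,\ |J|=\ell}\kappa_{J,i}\le\frac{4B_*(I)}{\sqrt\ell}.
\end{equation}
We must show that the thinning inside a block does not destroy the large deviations of the block itself.

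\begin{claim} \label{cl:tail}
If $B(J,i)\le|J|/50$, then $\varepsilon_{J,i}\ge\exp\paren{-105^2B(J,i)^2/|J|}$.
\end{claim}
\begin{proof}
Write $n=|J|$, $b=B(J,i)$, $\beta=b/\sqrt n$ and $X=X_i(J)$, and drop the index $i$. By~\eqref{eqn:floor}, $\beta\ge1/2$. Call a proper sub-block $J'$ of $J$ {\em short} if $\sqrt{|J'|}\le n/(32b)$, and {\em long} otherwise. Summing~\eqref{eqn:level} over lengths, and using $(1-2^{-1/2})^{-1}\le7/2$, we get
\begin{equation} \label{eqn:split}
\sum_{J'\text{ short}}\kappa_{J'}|J'|\le\frac n2,\qquad\qquad\sum_{J'\text{ long}}\kappa_{J'}\le448\beta^2.
\end{equation}
Let $\nu'$ be the law on $J$ thinned on the short blocks only, and let $\psi(\lambda)=\ln\E_{\nu'}e^{\lambda X}$. Claim~\ref{cl:thin}(B), applied to this thinning, gives $\psi'(0)\ge-2b$.

We build $\nu'$ from single iterations upwards. At each block $J'$ we take the product of the laws of its halves, and then, if $J'$ is short, reweight by $\chi_{J'}$. Fix $\lambda\ge0$ and follow two quantities: the logarithm of $\E e^{\lambda X(J')}$, and the variance of $X(J')$ under the law tilted by $e^{\lambda X(J')}$. For a fair sign they equal $\ln\cosh\lambda$ and $\cosh^{-2}\lambda$, and both add under products. Reweighting does not increase the first, because $\chi_{J'}$ is a non-increasing function of $X(J')$ and so is negatively correlated with $e^{\lambda X(J')}$. It multiplies the second by at least $1-\kappa_{J'}$, because the new tilted law has density at least $1-\kappa_{J'}$ with respect to the old one. It follows that $\psi(\lambda)\le n\lambda^2/2$ for all $\lambda\ge0$, and that for $0\le\lambda\le1$
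\[
\psi''(\lambda)\ge\frac1{\cosh^2\lambda}\sum_{t\in J}\ \prod_{\text{short }J'\ni t}(1-\kappa_{J'})
\ge\frac1{\cosh^21}\Big(n-\sum_{J'\text{ short}}\kappa_{J'}|J'|\Big)\ge\frac n5.
\]

Take $\lambda=50b/n\le1$. Then $\psi(\lambda)\ge-2b\lambda+n\lambda^2/10=3b\lambda$, and $b\lambda=50\beta^2>\ln2$. So $e^{\lambda X}\ge\frac12e^{\psi(\lambda)}$ implies $X\ge2b$. By the Paley--Zygmund inequality,
\[
\nu'(X\ge2b)\ge\tfrac14e^{2\psi(\lambda)-\psi(2\lambda)}\ge\tfrac14e^{-2n\lambda^2}=\tfrac14e^{-5000\beta^2}.
\]
The same argument with no thinning gives $\kappa_J\ge\frac18e^{-5000\beta^2}$. Finally, by~\eqref{eqn:split}, the density of $\mu_J$ with respect to $\nu'$ is at least $\prod_{J'\text{ long}}(1-\kappa_{J'})\ge e^{-896\beta^2}$. Multiplying the three bounds and using $\beta\ge1/2$,
\[
\varepsilon_J\ge\tfrac1{32}e^{-10896\beta^2}\ge e^{-105^2\beta^2}.
\]
\end{proof}

Every pair $(J,i)$ that appears in~\eqref{eqn:kraft} for the table $105B$ satisfies the hypothesis of Claim~\ref{cl:tail}. By Claim~\ref{cl:thin}(A), the left-hand side of~\eqref{eqn:kraft} for that table is at most $4B_*(I)\le105B_*(I)$. This proves Theorem~\ref{thm:kraft}(b). \qed

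\section{Proof of the sharp lower bound} \label{app:lower}

We need a standard moderate deviation estimate, which we prove in the form that we use.

\begin{claim} \label{cl:cramer}
There is an absolute constant $C_0$ with the following property. If $S$ is a sum of independent, mean-zero variables bounded by $2$ in absolute value, $\tau^2$ is its variance, and $C_0\le x\le\sqrt\tau$, then
\[
\Pr\big(S\ge(x-C_0)\tau\big)\ge100\,e^{-x^2/2}.
\]
\end{claim}
\begin{proof}
Let $1\le y\le\sqrt\tau$, let $\lambda=y/\tau\le1/y$, and let $\psi$ be the logarithm of the moment generating function of $S$. Tilting by a parameter in $[0,\lambda]$ changes the law of each summand by a density between $e^{-4\lambda}$ and $e^{4\lambda}$, and so changes its variance by a factor in the same range. Thus $\psi''=\tau^2(1+O(\lambda))$ on $[0,\lambda]$. Integrating, $\psi'(\lambda)=y\tau+O(\tau)$ and $\psi(\lambda)=y^2/2+O(y)$.

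By Chebyshev's inequality, the law tilted by $\lambda$ gives probability at least $1/2$ to an event on which $|S-y\tau|=O(\tau)$. On this event the original law has density $e^{\psi(\lambda)-\lambda S}\ge e^{-y^2/2-O(y)}$ with respect to the tilted one. Hence, for some absolute $C_1\ge4$,
\[
\Pr\big(S\ge(y-C_1)\tau\big)\ge e^{-y^2/2-C_1y}.
\]
Take $C_0=2C_1$ and $y=x-C_1$. The right-hand side becomes $e^{C_1^2/2}e^{-x^2/2}\ge100\,e^{-x^2/2}$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:lower}.}
Let $\tau=\|w\|$ and $M=\lfloor T/L\rfloor$, and divide the first $ML$ iterations into $M$ periods of length $L$. Put $x=\sqrt h$ and $x'=\sqrt{2k}$, but replace each by $0$ if it is less than $C_0$. This changes $x+\sqrt{x^2+x'^2}$ by at most $3C_0$. If both are now zero, the theorem holds with all gains equal to zero. Otherwise let $\rho=x/\sqrt{x^2+x'^2}$.

\paragraph{A random period.} Number the iterations of a period $1,\ldots,L$, and let $y_1,\ldots,y_L$ be independent fair signs. The actions in the support of $q_0$ receive $-y_t$. The other actions, which we call {\em challengers}, receive signs that are independent given $y$ and have conditional mean $\rho y_t$. Let $\mathcal E$ be the event that $\sum_tw_ty_t\ge(x-C_0)\tau$ and that at least $r$ challengers $i$ satisfy
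\begin{equation} \label{eqn:challenger}
\sum_tw_t(g_i^t-\rho y_t)\ge(x'-C_0)\,\tau\sqrt{1-\rho^2}.
\end{equation}

If $x'=0$, then $\rho=1$ and every challenger satisfies~\eqref{eqn:challenger}. If $x'>0$, then $x^2+x'^2\le\tau$ implies $x'^2\le\tau\sqrt{1-\rho^2}$. By Claim~\ref{cl:cramer}, each challenger then satisfies~\eqref{eqn:challenger} with probability at least $100r/N$, given $y$. The number that do so is binomial with mean at least $50r$, and by Chebyshev's inequality it is at least $r$ with probability at least $1/2$. Applying Claim~\ref{cl:cramer} to $\sum_tw_ty_t$ when $x>0$, and symmetry when $x=0$, we get
\[
\Pr(\mathcal E)\ge50\,e^{-h/2}\quad\text{if }x>0,\qquad\qquad\Pr(\mathcal E)\ge1/4\quad\text{if }x=0.
\]
On $\mathcal E$, at least $r$ challengers have a weighted lead over $q_0$ of
\begin{equation} \label{eqn:lead}
\sum_tw_t(g_i^t+y_t)\ge\tau\paren{(1+\rho)x+\sqrt{1-\rho^2}\,x'-3C_0}=\tau\paren{x+\sqrt{x^2+x'^2}-3C_0}.
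\end{equation}

\paragraph{The hedger's lead.} Every gain has mean zero given the past. So, after any history, the hedger's lead $Z_n=\sum_{t\le n}(g_A^t+y_t)$ over $q_0$ during a random period is a martingale with increments in $[-2,2]$. Let $Z_w=\sum_tw_t(g_A^t+y_t)$. We find a period, a preceding history and an outcome in $\mathcal E$ for which $Z_w\le5\tau$.

If $x=0$, use the first period. Then $\E Z_w^2\le4\tau^2$, so $\Pr(Z_w>5\tau)\le4/25<\Pr(\mathcal E)$.

If $x>0$, let $\delta=\Lambda/M=\tau e^{-h/2}$. There must be a period and a history preceding it after which no gains make the regret to $q_0$ on that period exceed $\delta$. Otherwise Nature could force more than $\delta$ in each period in turn and play zeros afterwards, contradicting the bound $\Lambda$. Play the random period after this history. Nature could switch to zero gains at any moment, so $Z_n\ge-\delta$ for all $n$. The maximal inequality for the non-negative martingale $Z_n+\delta$ gives
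\[
\Pr\paren{\max_nZ_n\ge\tau}\le\delta/\tau=e^{-h/2}<\Pr(\mathcal E).
\]
Thus some outcome in $\mathcal E$ has $-\tau\le Z_n\le\tau$ for all $n$. On this outcome the hedger's lead on every subinterval is at most $2\tau$, and so $Z_w\le2\tau$.

In both cases, subtracting $Z_w$ from~\eqref{eqn:lead} shows that at least $r$ actions have regret at least $\tau(x+\sqrt{x^2+x'^2}-3C_0-5)$, as required. \qed

\end{document}
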